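\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{From the orbit of the power sum to its closure:\\ A proof without tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric complexity theory needs lower bounds on multiplicities in coordinate
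rings of orbit closures, whereas symmetry groups directly give only upper bounds.
For the power sum $x_1^D+\cdots+x_m^D$, Ikenmeyer and Kandasamy (STOC 2020)
bridged this gap: multiplicities on the orbit reappear on its closure after the
partition is shifted by an explicit rectangle. Their proof rests on a long
construction of Young tableaux from hypergraphs.

We give a short and self-contained proof of their theorem, for even and odd $D$
and with the same rectangle. By inclusion--exclusion it suffices to extend
polarized power sums from the orbit to the closure, one at a time. We do this by
iterating a single determinantal identity.
\end{abstract}

\section{Motivation: Multiplicities on orbit closures}

\paragraph{Obstructions}
Let $p$ and $q$ be homogeneous polynomials of degree $D$ in $m$ variables, and let
$G:=\GL_m(\IC)$. Mulmuley and Sohoni \cite{MS01,MS08} proposed to prove complexity
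lower bounds in the form $\overline{Gp}\not\subseteq\overline{Gq}$. An inclusion
would make $\IC[\overline{Gp}]$ a quotient of $\IC[\overline{Gq}]$. It is
therefore ruled out by any irreducible representation that occurs more often in
$\IC[\overline{Gp}]$ than in $\IC[\overline{Gq}]$, a so-called \emph{multiplicity
obstruction}. Mere occurrence is not enough for the padded permanent versus the
determinant \cite{BIP19}, and in some settings multiplicities are provably more
powerful \cite{DIP20}.

\paragraph{Symmetries}
If $H_q\subseteq G$ is the stabilizer of $q$ and $\{\nu\}$ is the irreducible
representation of type $\nu$, then the algebraic Peter--Weyl theorem gives
\begin{equation}\label{eq:pw}
\mult_{\nu^*}\IC[\overline{Gq}]\ \le\ \mult_{\nu^*}\IC[Gq]\ =\ \dim\{\nu\}^{H_q},
\end{equation}
see \cite[Sec.~4.1]{BLMW11}. For $p$ one needs a bound in the opposite direction.
B\"urgisser and Ikenmeyer \cite{BI17} showed that if $p\neq0$ has a closed
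$\SL_m$-orbit, then each regular function on $Gp$ extends to $\overline{Gp}$ once
it is multiplied by some power of a \emph{fundamental invariant}. The difficulty
is to say which power.

\paragraph{The power sum}
Ikenmeyer and Kandasamy \cite[Thm.~4.2]{IK20} found an explicit power for
$p=x_1^D+\cdots+x_m^D$. From it they obtained obstructions that separate $p$ from
the product of the variables and that come from the two symmetry groups alone. The
approach was later carried over to the product-plus-power polynomial
\cite{DGIJL22}. To our knowledge, the original proof of their theorem has remained
the only one. Its core is the Tableau Lifting Theorem \cite[Thm.~13.1]{IK20}, whose
proof takes eight sections.

\section{Our contribution}

We reprove the theorem of Ikenmeyer and Kandasamy in full
(Theorem~\ref{thm:main}), together with their obstructions
(Corollary~\ref{cor:obs}). No result of \cite{IK20} or \cite{BI17} is used. The
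proof of Theorem~\ref{thm:main} needs only complete reducibility and the
definitions of the coefficients in its statement.

We regard a function on the orbit as a function of the linear forms in
$gp=\ell_1^D+\cdots+\ell_m^D$. The coordinate ring of the closure is then generated
by the \emph{polarized power sums} $\sum_i f(\ell_i)$ with $\deg f=D$. The argument
has three steps.
\begin{enumerate}
\item A sum of products of determinants tests whether several indices
$i_1,\dots,i_r$ are all equal. Its value is the fundamental invariant $\Phi$ if
they are, and zero if they are not.
\item Inserting this test turns an $r$-fold sum into a single sum. This produces
polarized power sums of higher degree, at the price of one factor $\Phi$.
\item The functions counted by the theorem are spanned by sums over distinct
indices. Inclusion--exclusion writes these as polynomials in polarized power sums.
\end{enumerate}

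\subsection*{Relation to earlier work}
The test in step~1 is adapted from earlier constructions. For even $D$ it is
Cayley's invariant (see \cite{BI17}) with one argument left open, and it
corresponds to one block tableau in \cite[Sec.~15]{IK20}. For odd $D$ we use
distinct $D$-subsets of a $2D$-set that separate two fixed elements. This idea is
that of the barred sets and bridge vertices in \cite[Sec.~19]{IK20}, and the
invariant $\Phi$ for odd $D$ was first constructed in \cite{BI17}. Iterating step~2
plays the role of the chains of block edges in \cite{IK20}. The recurrence in step~3
is classical in the theory of multisymmetric polynomials. See \cite{Ryd07} for the
history of that subject, and \cite{DP09}, whose bracket notation we use.

The simplification comes from combining these ingredients in the ring, rather than
in one tableau. In \cite{IK20} each highest weight function is lifted by a single
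tableau, which has to force some indices to agree and others to differ. With
step~3 we never have to force indices to differ. Hence the link vertices, and the
exchanges of entries between blocks, are not needed. One block can then be analyzed
in isolation, which takes a few lines in either parity, and an induction replaces
the hypergraphs. Since we lift whole representations, we also need no description
of the highest weight functions on the orbit or on its closure.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:results} states the
theorem and derives the obstructions. Section~\ref{sec:main} reduces the theorem to
a lifting statement for one polarized power sum. Section~\ref{sec:test} constructs
the equality test, and Section~\ref{sec:lift} uses it to prove the lifting
statement.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\ge1$ and, as in \cite{IK20}, $D\ge3$. Let $V:=\IC^m$ and
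$p:=x_1^D+\cdots+x_m^D$. The group $G$ acts on polynomials by $(gp)(x)=p(g^tx)$, and
on coordinate rings by $(gF)(y)=F(g^{-1}y)$.

We write $\la\vdash_m n$ if $\la$ is a partition of $n$ with at most $m$ nonzero
parts, and $m\times k$ for the partition with $m$ parts equal to $k$. Partitions are
added part by part, and $\hat\varrho_i$ is the number of parts of $\varrho$ that
equal $i$. The irreducible $G$-representation of type $\la$ is $\{\la\}$, and
$\mult_{\la^*}$ counts the copies of its dual $\{\la^*\}$. The \emph{plethysm
coefficient} $a_\mu(n,k)$ is the multiplicity of $\{\mu\}$ in $\Sym^n(\Sym^kV)$. The
\emph{multi-Littlewood--Richardson coefficient} $c^\la_{\mu^1,\dots,\mu^d}$ is the
multiplicity of $\{\la\}$ in $\{\mu^1\}\otimes\cdots\otimes\{\mu^d\}$.

Let $R$ be the polynomial ring in the entries of an $m\times m$ matrix with columns
$\ell_1,\dots,\ell_m\in V$. The group $G$ acts on $R$ through its action on the
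columns. Put $\Delta:=\det(\ell_1,\dots,\ell_m)$. For a monomial $f$ in the
coordinates $z_1,\dots,z_m$ of $V$ put
\[
[f]:=\sum_{i=1}^m f(\ell_i),
\qquad\text{and let}\qquad
A:=\IC\bigl[\,[f] : \deg f=D\,\bigr]\subseteq R .
\]
If $g$ has columns $\ell_1,\dots,\ell_m$, then $gp=\sum_i(\ell_i^tx)^D$. Up to
multinomial factors, the coefficients of this polynomial are the generators of $A$.
So the pullback along $g\mapsto gp$ has image $A$, and its kernel is the vanishing
ideal of $\overline{Gp}$. This gives a $G$-equivariant isomorphism
\begin{equation}\label{eq:A}
\IC[\overline{Gp}]\simeq A .
\end{equation}

An \emph{$A$-form of degree $(n_1,\dots,n_r)$} is a polynomial $E(w_1,\dots,w_r)$ in
new vector variables $w_j\in V$ that has coefficients in $A$ and is homogeneous of
degree $n_j$ in $w_j$.

\begin{lemma}\label{lem:sum}
If $E$ is an $A$-form of degree $(kD,D,\dots,D)$, then
$\sum_{i_1,\dots,i_r=1}^m E(\ell_{i_1},\dots,\ell_{i_r})$ is an $A$-linear
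combination of elements $[h]$ with $\deg h=kD$. For $k=1$ it therefore lies in $A$.
\end{lemma}
\begin{proof}
The summation sends a monomial $h_1(w_1)\cdots h_r(w_r)$ of $E$ to
$[h_1]\cdots[h_r]$, and $[h_2],\dots,[h_r]\in A$.
\end{proof}

\section{Result details}\label{sec:results}

To treat both parities together, set
\[
\eps:=\begin{cases}1&\text{if $D$ is even,}\\ 2&\text{if $D$ is odd,}\end{cases}
\qquad N:=\eps(D-2),\qquad \Phi:=\Delta^{\eps D}.
\]
For $\varrho\vdash_m d$ and $\la\vdash_m dD$ we use the two quantities from
\cite{IK20}:
\[
e_\varrho:=\eps\sum_{i=1}^m\Bigl\lceil\frac{\varrho_i}{N}\Bigr\rceil,
\qquad
b(\la,\varrho,D,d):=
\sum_{\substack{\mu^1,\dots,\mu^d\\ \mu^i\vdash_m Di\hat\varrho_i}}
c^\la_{\mu^1,\dots,\mu^d}\prod_{i=1}^d a_{\mu^i}(\hat\varrho_i,iD).
\]
From now on we make the following assumption.
\begin{equation}\label{eq:hyp}
\text{If $D$ is odd, then }\binom{2(D-1)}{D-1}\ge m-1 .
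\end{equation}
It is slightly weaker than the assumption in \cite{IK20}, which has $2(m-1)$ on the
right.

\begin{theorem}[Main Theorem, cf.\ {\cite[Thm.~4.2]{IK20}}]\label{thm:main}
Assume \eqref{eq:hyp}. Let $\la\vdash_m dD$, let $\Xi$ be a nonempty set of
partitions $\varrho\vdash_m d$, and let $e_\Xi:=\max_{\varrho\in\Xi}e_\varrho$. Then
\[
\mult_{(\la+(m\times e_\Xi D))^*}\IC[\overline{Gp}]\ \ge\
\sum_{\varrho\in\Xi}b(\la,\varrho,D,d).
\]
\end{theorem}

In Section~\ref{sec:main} we deduce it from the following statement, which involves
no representation theory.

\begin{theorem}[Power Sum Lifting]\label{thm:lift}
Assume \eqref{eq:hyp}. Then $\Phi\in A$. Moreover, if $t\ge0$ and $1\le k\le tN+1$,
then $\Phi^t[f]\in A$ for every monomial $f$ of degree $kD$.
\end{theorem}

\subsection*{The resulting obstructions}

For even $m$ the next statement is \cite[Thm.~4.3]{IK20}.

\begin{corollary}\label{cor:obs}
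Let $m=D\ge3$, $q:=x_1\cdots x_m$, and $\nu:=(2m)+(m\times2\eps m)$. Then
\[
\mult_{\nu^*}\IC[\overline{Gp}]\ \ge\ 2\ >\ 1\ \ge\ \mult_{\nu^*}\IC[Gq]\ \ge\
\mult_{\nu^*}\IC[\overline{Gq}],
\]
and hence $\overline{Gp}\not\subseteq\overline{Gq}$.
\end{corollary}
\begin{proof}
Assumption \eqref{eq:hyp} holds because $m=D$. Take $d=2$, $\la=(2m)$, and
$\Xi=\{(2),(1,1)\}$, so that $e_\Xi=2\eps$. The two values of $b$ are the
multiplicities of $\Sym^{2m}V$ in $\Sym^{2m}V$ and in $\Sym^2(\Sym^mV)$. Both are
positive, since multiplication maps the second space onto the first. So
Theorem~\ref{thm:main} gives the lower bound.

The diagonal matrices of determinant one fix $q$. As an $\SL_m$-representation,
$\{\nu\}$ is $\Sym^{2m}V$, in which these matrices fix only the multiples of
$(x_1\cdots x_m)^2$. So \eqref{eq:pw} gives the upper bound.
\end{proof}

\begin{remark}
Half of the rectangle is already enough. By Theorem~\ref{thm:lift}, the linearly
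independent highest weight vectors $\Phi[z_m^{2m}]$ and $\Phi[z_m^m]^2$ lie in $A$.
The upper bound does not depend on the width of the rectangle. Hence
$(2m)+(m\times\eps m)$ is a multiplicity obstruction as well.
\end{remark}

\section{Proof of the Main Theorem using Power Sum Lifting}\label{sec:main}

For $\varrho\vdash_m d$ let $W_\varrho\subseteq R$ be the space of polynomials that
are symmetric in $\ell_1,\dots,\ell_m$ and in which the multidegree of each monomial
with respect to $(\ell_1,\dots,\ell_m)$ is a permutation of $D\varrho$. The
$W_\varrho$ are $G$-subrepresentations. Their sum is direct, because they involve
disjoint sets of multidegrees.

\begin{lemma}\label{lem:mult}
For $\la\vdash_m dD$ we have $\mult_{\la^*}W_\varrho=b(\la,\varrho,D,d)$.
\end{lemma}
\begin{proof}
This is the count of \cite[Sec.~10]{IK20}, carried out directly in $R$. An element
of $W_\varrho$ is determined by its component of multidegree $D\varrho$. This
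component lies in $\bigotimes_{j=1}^m\Sym^{D\varrho_j}V^*$ and is fixed by the
stabilizer of $\varrho$ in $\aS_m$. Every such fixed vector arises, as one sees by
summing its translates over the cosets of the stabilizer. The stabilizer permutes
the tensor factors of equal degree, so
\[
W_\varrho\ \simeq\ \bigotimes_{i=1}^d\Sym^{\hat\varrho_i}\bigl(\Sym^{iD}V^*\bigr).
\]
Decomposing first each factor and then the tensor product gives the formula that
defines $b$.
\end{proof}

\begin{lemma}\label{lem:incl}
If $t\ge\sum_i\lceil\varrho_i/N\rceil$, then $\Phi^tW_\varrho\subseteq A$.
\end{lemma}
\begin{proof}
For monomials $f_1,\dots,f_r$ of positive degrees $k_1D,\dots,k_rD$ put
\[
[f_1,\dots,f_r]:=\sum_{i_1,\dots,i_r\text{ pairwise distinct}}
f_1(\ell_{i_1})\cdots f_r(\ell_{i_r}),
\]
where the empty bracket is $1$. The space $W_\varrho$ is spanned by symmetrized
monomials, hence by the brackets in which $k_1,\dots,k_r$ are the nonzero parts of
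$\varrho$. We show by induction on $r$ that $\Phi^t[f_1,\dots,f_r]\in A$ whenever
$t\ge\sum_j\lceil k_j/N\rceil$.

For $r=0$ this holds because $\Phi\in A$. For $r\ge1$, sort the terms of
$[f_1,\dots,f_{r-1}]\,[f_r]$ according to which earlier index, if any, equals $i_r$.
This gives
\[
[f_1,\dots,f_r]=[f_1,\dots,f_{r-1}]\,[f_r]
-\sum_{j=1}^{r-1}[f_1,\dots,f_jf_r,\dots,f_{r-1}].
\]
Multiply by $\Phi^t$. The first term on the right then lies in $A$, by induction and
because $\Phi^{\lceil k_r/N\rceil}[f_r]\in A$ by Theorem~\ref{thm:lift}. The other
terms lie in $A$ by induction, since
$\lceil(k_j+k_r)/N\rceil\le\lceil k_j/N\rceil+\lceil k_r/N\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:incl} with $t=e_\Xi/\eps$ gives
\[
\Delta^{e_\Xi D}\cdot\bigoplus_{\varrho\in\Xi}W_\varrho\ \subseteq\ A .
\]
Multiplication by $\Delta^{e_\Xi D}$ is injective. Since
$g\Delta=\det(g)^{-1}\Delta$, it turns each copy of $\{\la^*\}$ into a copy of
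$\{(\la+(m\times e_\Xi D))^*\}$. Now apply Lemma~\ref{lem:mult} and \eqref{eq:A}.
\end{proof}

\section{Construction of the equality test}\label{sec:test}

\begin{proposition}\label{pro:test}
For each $r$ with $\eps\le r\le N+\eps+1$ there is an $A$-form $F_r$ of some degree
$(n_1,\dots,n_r)$, with all $n_j\le D$ and $n_1+\cdots+n_r=\eps D$, such that
\[
F_r(\ell_{i_1},\dots,\ell_{i_r})=
\begin{cases}\Phi&\text{if }i_1=\cdots=i_r,\\ 0&\text{otherwise.}\end{cases}
\]
\end{proposition}
\begin{proof}
Let $n:=\eps D$, which is even. For a list $\alpha\in\{1,\dots,m\}^{m-1}$ write
$\det(\alpha;v):=\det(\ell_{\alpha_1},\dots,\ell_{\alpha_{m-1}},v)$. Then
$\det(\alpha;\ell_i)$ is $\pm\Delta$ if $\alpha$ is one of the $(m-1)!$ orderings of
$\{1,\dots,m\}\setminus\{i\}$, and it is zero otherwise. Hence
\begin{equation}\label{eq:delta}
\frac1{(m-1)!}\sum_\alpha\prod_{c=1}^n\det(\alpha;\ell_{i_c})=
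\begin{cases}\Phi&\text{if }i_1=\cdots=i_n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We first construct a multilinear $A$-form $F(v_1,\dots,v_n)$ such that
\begin{equation}\label{eq:goal}
F(\ell_{i_1},\dots,\ell_{i_n})\text{ equals \eqref{eq:delta} whenever }i_1=i_\eps .
\end{equation}

\medskip\noindent\emph{Even $D$.} Put
\[
F:=\frac1{(m-1)!}\sum_\alpha\prod_{c=1}^{D}\det(\alpha;v_c).
\]
Each summation index $\alpha_j$ enters exactly $D$ determinants, once in each. So
Lemma~\ref{lem:sum}, applied to the coefficient of each monomial in
$v_1,\dots,v_n$, shows that $F$ is an $A$-form. Property \eqref{eq:goal} holds by
definition.

\medskip\noindent\emph{Odd $D$.} There are $\binom{2(D-1)}{D-1}$ subsets of
$\{1,\dots,2D\}$ of size $D$ that contain $1$ but not $2$. By \eqref{eq:hyp} we can
choose $m-1$ distinct ones, say $S_1,\dots,S_{m-1}$. Summing over two lists
$\alpha,\beta$, put
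\[
F:=\frac1{(m-1)!}\sum_{\alpha,\beta}\prod_{c=1}^{2D}\det(\gamma^c;v_c),
\qquad\text{where}\quad
\gamma^c_j:=\begin{cases}\alpha_j&\text{if }c\in S_j,\\
\beta_j&\text{if }c\notin S_j.\end{cases}
\]
Each $\alpha_j$ and each $\beta_j$ enters exactly $D$ determinants, so $F$ is again
an $A$-form. Let $i_1=i_2=i$ and consider a nonzero summand of
$F(\ell_{i_1},\dots,\ell_{i_n})$. Since $\gamma^1=\alpha$ and $\gamma^2=\beta$, both
lists are orderings of $\{1,\dots,m\}\setminus\{i\}$. If $\alpha\ne\beta$, then
$\alpha_j=\beta_k$ for some $j\ne k$. The sets $S_j$ and $S_k$ are distinct and of
equal size, so there is some $c\in S_j\setminus S_k$. But then
$\gamma^c_j=\gamma^c_k$, and the $c$-th determinant vanishes. Thus only the summands
with $\alpha=\beta$ survive, which proves \eqref{eq:goal}.

\medskip\noindent\emph{From $F$ to $F_r$.} Cut $\{1,\dots,n\}$ into $\eps$ intervals
of length $D$. Split off singletons one at a time, keeping $1$ and $\eps$ in the same
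block, until there are $r$ blocks. This is possible because
$\eps\le r\le N+\eps+1=n-\eps+1$. Define $F_r(w_1,\dots,w_r)$ by substituting $w_j$
for $v_c$ in $F$ whenever $c$ lies in the $j$-th block. The degrees $n_j$ are the
block sizes, and \eqref{eq:goal} gives the required values.
\end{proof}

\section{Proof of Power Sum Lifting}\label{sec:lift}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The form $F_\eps$ has degree $D$ in each of its $\eps$ arguments, and the sum of its
values over all index tuples is $m\Phi$. So $\Phi\in A$ by Lemma~\ref{lem:sum}.

For the second statement we use induction on $t$. If $t=0$, then $k=1$ and $[f]$ is
a generator of $A$. If $t\ge1$, write $k=k'+s$ with $1\le k'\le(t-1)N+1$ and
$0\le s\le N$. Apply Proposition~\ref{pro:test} with $r:=s+\eps+1$. The numbers
\[
k'D-n_1,\quad D-n_2,\quad\dots,\quad D-n_r
\]
are nonnegative, and their sum is $(k'+r-1-\eps)D=kD$. So we can factor the monomial
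$f$ into monomials $f_1,\dots,f_r$ of these degrees. The equality test gives
\[
\Phi\,[f]=\sum_{i_1,\dots,i_r=1}^m
F_r(\ell_{i_1},\dots,\ell_{i_r})\,f_1(\ell_{i_1})\cdots f_r(\ell_{i_r}).
\]
The $A$-form $F_r(w_1,\dots,w_r)f_1(w_1)\cdots f_r(w_r)$ has degree
$(k'D,D,\dots,D)$. By Lemma~\ref{lem:sum}, $\Phi[f]$ is therefore an $A$-linear
combination of elements $[h]$ with $\deg h=k'D$. By induction each $\Phi^{t-1}[h]$
lies in $A$, and hence so does $\Phi^t[f]$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We close by explaining why the
denominator $D-2$ appears in it.

\begin{remark}
For $m\ge2$ the range $k\le tN+1$ in Theorem~\ref{thm:lift} cannot be enlarged. Let
$u_1,\dots,u_m$ be the standard basis of $V$, let $\zeta^D=-1$, and let $\eta$ be an
indeterminate. Substitute
\[
\ell_1=\eta^{-1}(u_1+\eta^Du_2),\qquad \ell_2=\zeta\eta^{-1}u_1,\qquad
\ell_i=u_i\quad(i\ge3).
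\]
A generator $[f]$ of $A$ becomes $\eta^{-D}\bigl(f(u_1+\eta^Du_2)-f(u_1)\bigr)$ plus
a constant, so $A$ is mapped into $\IC[\eta]$. On the other hand, $\Delta$ becomes
$-\zeta\eta^{D-2}$, and so $\Phi^t[z_1^{kD-1}z_2]$ becomes $\pm\eta^{D(tN+1-k)}$.
Hence $\Phi^t[z_1^{kD-1}z_2]\notin A$ for $k>tN+1$.
\end{remark}

\end{document}
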